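\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ml}{\mathcal}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\TM}{\mathring{T}^*M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[A short proof of non-concentration on Zoll manifolds]{A short proof of
non-concentration for the Schr\"odinger evolution on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Maci\`a and Rivi\`ere proved that, over long times, solutions of a perturbed
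Schr\"odinger equation on a Zoll manifold can concentrate only on those
geodesics that are critical for the Radon transform of the potential. We derive
their theorem from the basic rules of the symbolic calculus. The proof uses
neither the square root of the Laplacian, nor Fourier integral operators, nor
Egorov's theorem. We also give a short proof of their regularity result on the
$2$-sphere, in a form valid in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a \emph{Zoll manifold}, that is, a closed connected Riemannian
manifold on which every geodesic is periodic. By Wadsley's theorem
\cite[Section~7.B]{Be78}, the unit speed geodesics have a common period $l>0$.
The basic examples are the compact rank one symmetric spaces (CROSS), namely the
round spheres and the projective spaces. Given $V\in\ml{C}^\infty(M,\IR)$, we
ask on which geodesics a high-frequency state of $-\frac12\Delta_g+V$ can
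concentrate. Maci\`a and Rivi\`ere \cite{MR16} found an obstruction, and the
purpose of this article is to give a simpler proof of their theorem.

Write $\TM$ for the complement of the zero section in $T^*M$, and
$\pi:\TM\to M$ for the projection. Let $\varphi^s$ be the Hamiltonian flow of
$\|\xi\|_x$ on $\TM$. This is the geodesic flow run at unit speed, so
$\varphi^l=\operatorname{Id}$. We set
$$\ml{I}(b):=\frac1l\int_0^l b\circ\varphi^s\,ds,\qquad W:=\ml{I}(V\circ\pi).$$
The function $W$ is the \emph{Radon transform} of $V$. It is invariant under
$\varphi^s$ and under $\xi\mapsto\lambda\xi$ for $\lambda\neq0$. Hence $dW$
vanishes either at all the nonzero covectors tangent to a given geodesic, or at
none of them. In the first case we call the geodesic \emph{critical}. The union
of the critical geodesics is denoted by $\ml{C}(V)$, and the normalized arc
length on a geodesic $\gamma$ by $\delta_\gamma$.

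\subsection{Non-concentration of eigenfunctions}

We begin with the stationary problem. Let $\ml{N}(\infty)$ be the set of
weak-$\star$ limits of measures $|u_n|^2\vol_g$, where
$$\Big(-\frac12\Delta_g+V\Big)u_n=\lambda_n^2u_n,\qquad \|u_n\|_{L^2}=1,\qquad
\lambda_n\to+\infty.$$
For $V=0$, this set contains every $\delta_\gamma$ when $M$ is a round sphere
\cite{JaZe99}, a CROSS \cite{Ma08}, or a space of constant positive curvature
\cite{AzM10}. A potential changes the picture.

\begin{theo}[{\cite[Theorem~1.1]{MR16}}]\label{t:eigen}
Let $(M,g)$ be a CROSS. If the geodesic $\gamma$ is not critical, then
$\nu(\gamma)=0$ for all $\nu\in\ml{N}(\infty)$, and so
$\delta_\gamma\notin\ml{N}(\infty)$. There are infinitely many such geodesics
when $\ml{C}(V)\neq M$.
\end{theo}

This is a special case of a theorem on the evolution problem, to which we now
turn.

\subsection{Non-concentration over long times}

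Let $\eps=\eps_\hbar\to0^+$ and $\tau=\tau_\hbar\to+\infty$ as $\hbar\to0^+$,
possibly along a sequence. Put
$$P_0:=-\frac{\hbar^2\Delta_g}{2},\qquad P:=P_0+\eps^2V,\qquad
v_\hbar(t):=e^{-it\tau P/\hbar}u_\hbar.$$
The initial data are normalized in $L^2(M)$ and oscillate at frequency
$\hbar^{-1}$:
\begin{equation}\label{e:osc}
\lim_{R\to+\infty}\ \limsup_{\hbar\to0^+}
\big\|u_\hbar-\mathbf{1}_{[1/R,R]}(P_0)u_\hbar\big\|_{L^2}=0.
\end{equation}
Let $\ml{N}(\tau,\eps)$ be the set of accumulation points of
$|v_\hbar(t,x)|^2$ in $\ml{D}'(\IR\times M)$, over all such data. Each of them
is a measurable family $t\mapsto\nu(t)$ of probability measures on $M$. We shall
work under the hypothesis
\begin{equation}\label{e:H}\tag{H}
\eps/\hbar\to+\infty,\qquad\text{or}\qquad (M,g)\text{ is a CROSS}.
\end{equation}
The main theorem reads as follows.

\begin{theo}[{\cite[Theorem~1.9]{MR16}}]\label{t:main}
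Let $(M,g)$ be a Zoll manifold. Assume \eqref{e:H} and $\tau\eps^2\to+\infty$.
Let $\gamma$ be a geodesic that is not critical, for instance one that is not
contained in $\ml{C}(V)$. Then every $\nu\in\ml{N}(\tau,\eps)$ satisfies
$$\nu(t)(\gamma)=0\quad\text{for a.e. }t\in\IR.$$
\end{theo}

One more short argument describes the regularity of the limits.

\begin{theo}\label{t:reg}
Assume \eqref{e:H} and $\tau\eps^2\to+\infty$, and let
$\nu\in\ml{N}(\tau,\eps)$. For a.e.~$t$, the measure $\nu(t)$ is the sum of two
nonnegative measures. The first vanishes on all Borel sets of zero
two-dimensional Hausdorff measure. The second is a superposition of measures
$\delta_\gamma$ with $\gamma$ critical.
\end{theo}

On a surface, the first measure has a density in $L^1(M)$. The second is always
carried by $\ml{C}(V)$, and it is a finite sum $\sum c_j\delta_{\gamma_j}$ if
$\ml{C}(V)$ consists of finitely many geodesics. For the round $\IS^2$ we thus
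recover Theorems~1.2 and~1.11 of \cite{MR16}.

\begin{coro}\label{c:quasi}
Assume \eqref{e:H}. Let $u_\hbar$ be normalized, with
$\|(P-E_\hbar)u_\hbar\|_{L^2}=o(\hbar\eps^2)$ for some real numbers
$E_\hbar\to E>0$. Then the conclusions of Theorems~\ref{t:main} and~\ref{t:reg}
hold for every weak-$\star$ limit of $|u_\hbar|^2\vol_g$.
\end{coro}

\subsection{Relation to earlier work}

To detect a perturbation of size $\eps^2$, one needs observables whose
commutator with $P_0$ is $o(\hbar\eps^2)$. In \cite{MR16} they are obtained from
the structure theory of Zoll Laplacians, due to Duistermaat--Guillemin
\cite{DuGu75} and Colin de Verdi\`ere \cite{CdV79}. That theory treats
$e^{il\sqrt{-\Delta_g}}$ as a Fourier integral operator. It shows that
$\frac{l}{2\pi}\sqrt{-\Delta_g}$ has integer spectrum once a Maslov constant and
a commuting pseudodifferential operator of order $-1$ are subtracted.
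Observables are then averaged over the resulting periodic group, following
Weinstein \cite{We77}, and the averages are identified by Egorov's theorem. The
later treatments of the sphere \cite{MR17,Ri19} also go through a periodic
square root and Egorov's theorem.

We show that none of this theory is needed. We average the \emph{symbol} and
quantize it afterwards. The real part of the resulting operator commutes with
$P_0$ up to $\ml{O}(\hbar^3)$, by a local computation (Lemma~\ref{l:real}). This
is already enough when $\eps/\hbar\to+\infty$. On a CROSS the eigenvalues of
$P_0$ are spaced at distance of order $\hbar$, so a correction of norm
$\ml{O}(\hbar^2)$ removes the commutator altogether (Lemma~\ref{l:gap}). So
small a correction does not contribute to the limit, and we never need to know
whether it is pseudodifferential.

The ideas behind both lemmas are known. The cancellation in Lemma~\ref{l:real}
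is the one Maci\`a used in \cite{Ma09} for the free evolution at times
$\tau\ll\hbar^{-2}$, and it is a form of the familiar vanishing of the
subprincipal symbol of $\Delta_g$. Remark~16 of \cite{Ma09} points out that
exact commutation would lift the restriction on $\tau$. The integral in
Lemma~\ref{l:gap} is a relative of Weinstein's average and a standard device in
matrix perturbation theory \cite{BDM83,Ha09}. Our contribution is to show that
these two observations replace the averaging theorem \cite[Theorem~3.1]{MR16}
and the results on which it rests. The plan of deducing a second invariance from
the commutator, and the use of the homogeneity of $W$, are those of \cite{MR16}.
We then pass from $\TM$ to $M$ by a single application of Fubini's theorem. For
Theorem~\ref{t:reg}, this replaces the disintegration over Lagrangian tori and
the study of their caustics in \cite[Section~4]{MR16}, from which we keep only a
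Jacobi field.

The article \cite{MR16} contains further results that we do not revisit. In
particular, it treats regimes outside \eqref{e:H}, where the statements
themselves involve a lower order symbol of $\sqrt{-\Delta_g}$.

\section{Propagation of semiclassical measures}\label{s:measures}

Let $\Psi$ be the algebra of semiclassical pseudodifferential operators of order
$-\infty$ on $M$, and let $\sigma(B)$ be the principal symbol of $B\in\Psi$. The
rules of calculus that we use are listed in Appendix~\ref{a:pdo}. We write
$p:=\frac12\|\xi\|_x^2$ and
$H_ab=\{a,b\}:=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$,
and we identify $V$ with $V\circ\pi$. For operators, $\ml{O}(\cdot)$ and
$o(\cdot)$ refer to the norm on $L^2(M)$.

\subsection{Lifting to the cotangent bundle}

The dynamics enters through Heisenberg's identity
\begin{equation}\label{e:heis}
\la Av_\hbar(T),v_\hbar(T)\ra-\la Au_\hbar,u_\hbar\ra
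=\tau\int_0^T\Big\la\frac i\hbar[P,A]v_\hbar(t),v_\hbar(t)\Big\ra dt.
\end{equation}
It holds whenever $A$ and $[P,A]$ are bounded and $A$ preserves $H^2(M)$.

Let $\nu\in\ml{N}(\tau,\eps)$. After a further extraction, the solutions that
generate $\nu$ have a \emph{semiclassical measure} \cite{Ge91,Ma09}. This is a
measurable family $(\mu_t)$ of nonnegative measures on $\TM$ such that
\begin{equation}\label{e:limit}
\int_\IR\theta(t)\la Bv_\hbar(t),v_\hbar(t)\ra\,dt\longrightarrow
\int_\IR\theta(t)\,\mu_t(\sigma(B))\,dt
\end{equation}
for all $\theta\in L^1(\IR)$ and all $B\in\Psi$ with
$\sigma(B)\in\ml{C}_c^\infty(\TM)$. For a.e.~$t$,
\begin{equation}\label{e:basic}
\pi_*\mu_t=\nu(t)\qquad\text{and}\qquad(\varphi^s)_*\mu_t=\mu_t\quad
\text{for all }s\in\IR.
\end{equation}
These facts are standard on any closed manifold, and are recalled in
Appendix~\ref{a:measures}.

\subsection{Dependence on the time scale}

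Let $\varphi_V^r$ be the Hamiltonian flow of $W$. Since $\{\|\xi\|_x,W\}=0$, it
preserves $\|\xi\|_x$, is complete, and commutes with $\varphi^s$.

\begin{prop}\label{p:prop}
Assume \eqref{e:H}.

\smallskip
\noindent i) Suppose that $\tau\eps^2\to\kappa\in[0,+\infty)$ and that
$(u_\hbar)$ has a semiclassical measure $\mu^{\rm in}$. Then, for a.e.~$t$ and
all $b\in\ml{C}_c^\infty(\TM)$,
$$\mu_t(b)=\mu^{\rm in}\big(\ml{I}(b)\circ\varphi_V^{\kappa t}\big).$$

\noindent ii) Suppose that $\tau\eps^2\to+\infty$. Then, for a.e.~$t$, the
measure $\mu_t$ is invariant under the flow $\varphi_V^r$.
\end{prop}

These are the propagation laws of \cite[Section~2.2]{MR16} under \eqref{e:H}.
Only ii) is needed for the theorems above.

\section{Commutators, transport and invariance}\label{s:proof}

We first construct the observables, then prove Proposition~\ref{p:prop}, and
finally deduce Theorem~\ref{t:main} and its stationary versions.

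\subsection{Quantizing a first integral}

Fix a real function $a\in\ml{C}_c^\infty(\TM)$ with $\{p,a\}=0$.

\begin{lemm}\label{l:real}
There is $A_0\in\Psi$ such that $\sigma(A_0)=a$ and $[P_0,A_0]=\ml{O}(\hbar^3)$.
\end{lemm}

\begin{proof}
Take a partition of unity $(\phi_j)$ subordinate to a finite atlas, and cutoffs
$\tilde\phi_j$ supported in the same charts and equal to $1$ near $\supp\phi_j$.
Set $Q:=\sum_j(\phi_ja)(x,\hbar D)\,\tilde\phi_j$. In its own chart, the $j$-th
term has full symbol $\phi_ja+\ml{O}(\hbar^\infty)$. By \eqref{e:change}, the
full symbol of $Q$ in any chart is therefore $a+i\hbar a_1+\ml{O}(\hbar^2)$,
with $a_1$ real. The full symbol of $P_0$ is $p+i\hbar p_1$, with $p_1$ real
because $\Delta_g$ has real coefficients.

We compute $[P_0,Q]$ from \eqref{e:comp}. The terms with $\alpha=0$ cancel
exactly, which leaves the full symbol
$$-i\hbar\{p,a\}+\hbar^2\bigg(\{p,a_1\}+\{p_1,a\}-\sum_{|\alpha|=2}
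\frac{\partial_\xi^\alpha p\,\partial_x^\alpha a-\partial_\xi^\alpha a\,
\partial_x^\alpha p}{\alpha!}\bigg)+\ml{O}(\hbar^3).$$
The first term vanishes and the second is real. Thus $[P_0,Q]=\hbar^2R$, where
$R\in\Psi$ has a real principal symbol, so that $R-R^*=\ml{O}(\hbar)$. The
operator $A_0:=\frac12(Q+Q^*)$ satisfies
\begin{equation*}
[P_0,A_0]=\frac{\hbar^2}{2}(R-R^*)=\ml{O}(\hbar^3).\qedhere
\end{equation*}
\end{proof}

We use a single property of a CROSS: the distinct eigenvalues of $-\Delta_g$ are
$ck(k+m)$, $k=0,1,2,\dots$, for some constants $c>0$ and $m\geq0$
\cite[8.8]{Be78}. Those of indices $k\neq j$ differ by
$c|k-j|(k+j+m)\geq c\sqrt{k(k+m)}$. Hence distinct eigenvalues $E,E'$ of $P_0$
satisfy
\begin{equation}\label{e:gap}
|E-E'|\geq\hbar\sqrt{cE/2}.
\end{equation}

\begin{lemm}\label{l:gap}
On a CROSS, there are a bounded operator $A$ that commutes with $P_0$ and an
operator $B\in\Psi$ such that $\sigma(B)=a$ and $A=B+\ml{O}(\hbar^2)$.
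\end{lemm}

\begin{proof}
Choose $\chi\in\ml{C}_c^\infty((0,+\infty))$ with $\chi(p)a=a$, and $\delta>0$
with $\sqrt{cE/2}\geq\delta$ for $E\in\supp\chi$. Let $f$ be a Schwartz function
of integral $1$ whose Fourier transform is supported in $(-\delta,\delta)$. Set
$$B:=\chi(P_0)A_0,\qquad
A:=\chi(P_0)\int_\IR f(s)\,e^{isP_0/\hbar}A_0\,e^{-isP_0/\hbar}\,ds.$$
If $\Pi_E$ denotes the projector onto $\ker(P_0-E)$, then
$$\Pi_EA\,\Pi_{E'}=\chi(E)\,\hat f\Big(\frac{E'-E}{\hbar}\Big)\,
\Pi_EA_0\Pi_{E'}.$$
This vanishes for $E\neq E'$ by \eqref{e:gap}, so $A$ commutes with $P_0$.
Differentiation in $s$ gives
$$\big\|e^{isP_0/\hbar}A_0e^{-isP_0/\hbar}-A_0\big\|
\leq\frac{|s|}{\hbar}\,\big\|[P_0,A_0]\big\|\leq C|s|\hbar^2,$$
and therefore $A-B=\ml{O}(\hbar^2)$.
\end{proof}

\subsection{Transport and invariance: proof of Proposition~\ref{p:prop}}

Let $b\in\ml{C}_c^\infty(\TM)$ be real. Because $\varphi^s$ is periodic,
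$a:=\ml{I}(b)$ satisfies $\{p,a\}=0$. If $M$ is a CROSS, take $A$ and $B$ from
Lemma~\ref{l:gap}. Otherwise take $A=B=A_0$. By \eqref{e:H}, in both cases
$[P_0,A]=o(\hbar\eps^2)$ and $A-B=\ml{O}(\hbar^2)$. Consequently
$$\frac{i}{\hbar\eps^2}[P,A]
=\frac i\hbar[V,B]+\frac i\hbar[V,A-B]+\frac{i}{\hbar\eps^2}[P_0,A]
=\frac i\hbar[V,B]+o(1).$$
The operator $\frac i\hbar[V,B]\in\Psi$ has principal symbol $\{V,a\}$. As
$\varphi^s$ is symplectic and preserves $\mu_t$,
$$\mu_t(\{V,a\})=\frac1l\int_0^l\mu_t(\{V\circ\varphi^{-s},b\})\,ds
=\mu_t(\{W,b\}).$$
Thus \eqref{e:heis} and \eqref{e:limit} give, for every $T\in\IR$,
\begin{equation}\label{e:key}
\frac{\la Av_\hbar(T),v_\hbar(T)\ra-\la Au_\hbar,u_\hbar\ra}{\tau\eps^2}
\longrightarrow\int_0^T\mu_t(\{W,b\})\,dt.
\end{equation}

The numerator is bounded. If $\tau\eps^2\to+\infty$, it follows that
$\mu_t(\{W,b\})=0$ for a.e.~$t$. A countable dense family of test functions
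shows that the exceptional set of times can be chosen independent of $b$.
Outside this set,
$\frac{d}{dr}\mu_t(b\circ\varphi_V^r)=\mu_t(\{W,b\circ\varphi_V^r\})=0$, which
proves ii).

If $\tau\eps^2\to\kappa<+\infty$, then \eqref{e:key}, \eqref{e:limit} and the
equality $\mu_T(a)=\mu_T(b)$ yield
$$\mu_T(b)=\mu^{\rm in}(\ml{I}(b))+\kappa\int_0^T\mu_t(\{W,b\})\,dt
\quad\text{for a.e. }T.$$
This is the Liouville equation of the smooth complete vector field
$\kappa H_W$. Its unique solution is
$\mu_t(b)=\mu^{\rm in}(\ml{I}(b\circ\varphi_V^{\kappa t}))$, and i) follows
because the two flows commute.\qed

\subsection{Proof of Theorem~\ref{t:main}}

For $\rho\in\TM$, define
$$F_\rho:\IR^2\to M,\qquad F_\rho(s,r):=\pi\big(\varphi^s\varphi_V^r(\rho)\big).$$
If a finite measure $\mu$ on $\TM$ is invariant under both flows, then Fubini's
theorem gives, for every Borel set $S\subset M$,
\begin{equation}\label{e:fubini}
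\pi_*\mu(S)=\int_{\TM}\operatorname{Leb}\big([0,1]^2\cap F_\rho^{-1}(S)\big)\,
\mu(d\rho).
\end{equation}
By \eqref{e:basic} and Proposition~\ref{p:prop}, this formula computes
$\nu(t)(S)$ for a.e.~$t$. So it suffices to check that $F_\rho^{-1}(\gamma)$ has
Lebesgue measure zero for each $\rho$.

Let $\Gamma$ be the set of covectors tangent to $\gamma$ that have the same norm
as $\rho$. It consists of two closed orbits of $\varphi^s$. The field $H_W$ is
nowhere tangent to $\Gamma$. Indeed, suppose that $H_W=\beta H_{\|\xi\|}$ at a
point of $\Gamma$. Applying the form $\xi\cdot dx$ and Euler's identity gives
$\beta\|\xi\|_x=\xi\cdot\partial_\xi W=0$. Then $H_W=0$ at that point, whereas
$\gamma$ is not critical.

It follows that $\varphi_V^r(\rho)\in\Gamma$ only for a discrete set of $r$. For
any other $r$, the geodesic $F_\rho(\cdot,r)$ is nowhere tangent to the closed
curve $\gamma$, so it meets $\gamma$ only for a discrete set of $s$. Hence
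$F_\rho^{-1}(\gamma)$ has measure zero.\qed

\subsection{Stationary states: proof of Corollary~\ref{c:quasi} and
Theorem~\ref{t:eigen}}

The quasimodes of Corollary~\ref{c:quasi} satisfy \eqref{e:osc}, since
$(P_0-E)u_\hbar\to0$. Choose $\tau$ so that $\tau\eps^2\to+\infty$, slowly
enough that $\tau\hbar^{-1}\|(P-E_\hbar)u_\hbar\|_{L^2}\to0$. Then
$v_\hbar(t)-e^{-it\tau E_\hbar/\hbar}u_\hbar\to0$ in $L^2(M)$, locally uniformly
in $t$. Every limit of $|u_\hbar|^2\vol_g$ is therefore a time-independent
element of $\ml{N}(\tau,\eps)$, which proves the corollary.

The first assertion of Theorem~\ref{t:eigen} is the case
$\hbar=\eps=\lambda_n^{-1}$, $E_\hbar=1$. If $\ml{C}(V)\neq M$, then $W$ is not
constant, which forces $\dim M\geq2$. The nonempty open set $\{dW\neq0\}$ then
contains covectors tangent to infinitely many geodesics.\qed

\begin{rema}
The weaker conclusion $\delta_\gamma\notin\ml{N}(\infty)$ needs no microlocal
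analysis. A Killing field $X$ commutes with $\Delta_g$, so
$$\int_M(XV)|u_n|^2\,d\vol_g=\Big\la\Big[X,-\frac12\Delta_g+V\Big]u_n,u_n\Big\ra=0.$$
If $\delta_\gamma\in\ml{N}(\infty)$, we get $\delta_\gamma(XV)=0$. This number
is the derivative of $W$ along the lift of $X$, at a unit covector tangent to
$\gamma$. The isometries of a CROSS act transitively on unit covectors, so
$\gamma$ is critical.
\end{rema}

\section{Projection of measures invariant under two flows}

We now prove Theorem~\ref{t:reg}. Fix a time $t$ at which \eqref{e:basic} holds
and $\mu_t$ is invariant under $\varphi_V^r$. The restrictions of $\mu_t$ to
$\{dW=0\}$ and to $\{dW\neq0\}$ are again invariant under both flows. The former
projects to
$$\int_{\{dW=0\}}\delta_{\gamma_\rho}\,\mu_t(d\rho),$$
where $\gamma_\rho$ is the geodesic issued from $\rho$. To the latter we apply
\eqref{e:fubini}, and the theorem follows from the next lemma.

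\begin{lemm}
If $d_\rho W\neq0$ and $S\subset M$ has zero two-dimensional Hausdorff measure,
then $F_\rho^{-1}(S)$ has Lebesgue measure zero.
\end{lemm}

\begin{proof}
The curves $F_\rho(\cdot,r)$ are unit speed geodesics. For fixed $r$,
$$J(s):=\partial_rF_\rho(s,r)=d\pi\big(H_W(\varphi^s\varphi_V^r(\rho))\big)$$
is therefore a Jacobi field. It is orthogonal to $\partial_sF_\rho$, because
$\xi\cdot\partial_\xi W=0$. Its Cauchy data at $s=0$ are the horizontal and
vertical components of the $r$-derivative of the initial velocity
$\partial_sF_\rho(0,r)$. This derivative is not zero, since the curve
$r\mapsto\varphi_V^r(\rho)$ has nonzero speed and stays in a level set of
$\|\xi\|_x$. So $J$ is a nontrivial solution of a second order linear equation,
and its zeros are isolated.

Thus $F_\rho$ is an immersion on an open subset of $\IR^2$ of full measure. This
subset is covered by countably many discs on which $F_\rho$ is bi-Lipschitz onto
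its image. In each of them, the preimage of $S$ has measure zero.
\end{proof}

\appendix

\section{Rules of the symbolic calculus}\label{a:pdo}

We use the standard quantization
$$b(x,\hbar D)u(x)=\frac{1}{(2\pi\hbar)^d}\int_{\IR^{2d}}
e^{i(x-y)\cdot\xi/\hbar}\,b(x,\xi)u(y)\,dy\,d\xi.$$
An element of $\Psi$ has a smooth kernel, which is $\ml{O}(\hbar^\infty)$ with
all its derivatives away from the diagonal. In each chart it is locally of the
above form, with a \emph{full symbol} $b\sim\sum_{k\geq0}\hbar^kb_k$ that
decreases rapidly in $\xi$. The leading terms $b_0$ define the principal symbol.
The following facts hold on every closed Riemannian manifold; see
\cite[Chapters~4, 9 and~14]{Zw12}. Formulas \eqref{e:comp} and \eqref{e:change}
are the semiclassical forms of \cite[Theorems~18.1.8 and~18.1.17]{Ho85}.

\begin{enumerate}
\item Every $B\in\Psi$ is $\ml{O}(1)$, and $B\in\hbar\Psi$ if $\sigma(B)=0$.
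The adjoint $B^*$ belongs to $\Psi$, and $\sigma(B^*)=\overline{\sigma(B)}$.

\item The product of operators with full symbols $b$ and $b'$ has full symbol
\begin{equation}\label{e:comp}
\sum_\alpha\frac{(-i\hbar)^{|\alpha|}}{\alpha!}\,
\partial_\xi^\alpha b\;\partial_x^\alpha b',
\end{equation}
in the sense of asymptotic expansions. One of the factors may be $P_0$ or $V$.
In particular, $\frac i\hbar[P_0,B]$ and $\frac i\hbar[V,B]$ belong to $\Psi$,
with principal symbols $\{p,\sigma(B)\}$ and $\{V,\sigma(B)\}$.

\item Under a change of coordinates $y=y(x)$, $\xi=y'(x)^T\eta$, the full symbol
$b$ becomes
\begin{equation}\label{e:change}
\tilde b(y,\eta)=b(x,\xi)-\frac{i\hbar}{2}\sum_{j,k}
\partial_{\xi_j}\partial_{\xi_k}b(x,\xi)\;
\eta\cdot\partial_{x_j}\partial_{x_k}y(x)+\ml{O}(\hbar^2).
\end{equation}

\item If $\chi\in\ml{C}_c^\infty(\IR)$, then $\chi(P_0)\in\Psi$ and
$\sigma(\chi(P_0))=\chi(p)$.
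\end{enumerate}

\section{Basic properties of semiclassical measures}\label{a:measures}

Every bounded sequence in $L^\infty(\IR,L^2(M))$ has a subsequence for which
\eqref{e:limit} holds, with nonnegative measures $\mu_t$ of bounded mass. This
is the usual consequence of $L^2$ boundedness and G\aa{}rding's inequality, and
it involves no equation; see \cite{Ge91,Ma09} and \cite[Chapter~5]{Zw12}. For
completeness we check \eqref{e:basic}.

Let $\chi\in\ml{C}_c^\infty((0,+\infty),[0,1])$ be equal to $1$ on $[1/R,R]$.
Fourier inversion and the bound
$\|e^{isP}-e^{isP_0}\|\leq|s|\eps^2\|V\|_\infty$ give
$\chi(P)=\chi(P_0)+\ml{O}(\eps^2)$. Since $\chi(P)$ commutes with the evolution,
$$\|(1-\chi(P_0))v_\hbar(t)\|_{L^2}=\|(1-\chi(P_0))u_\hbar\|_{L^2}+\ml{O}(\eps^2)$$
uniformly in $t$. Apply \eqref{e:limit} to $B=\phi\,\chi(P_0)$ with
$\phi\in\ml{C}^\infty(M)$, and let $R\to+\infty$. By \eqref{e:osc}, we obtain
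$\pi_*\mu_t=\nu(t)$ for a.e.~$t$.

Next, let $b\in\ml{C}_c^\infty(\TM)$ and take $A\in\Psi$ with
$\sigma(A)=b/\|\xi\|_x$, so that $\{p,\sigma(A)\}=\{\|\xi\|_x,b\}$. Dividing
\eqref{e:heis} by $\tau$ and passing to the limit gives
$\int_0^T\mu_t(\{\|\xi\|_x,b\})\,dt=0$ for all $T$. Hence $\mu_t$ is invariant
under $\varphi^s$ for a.e.~$t$.

\end{document}
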